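\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1, #2\rangle_a}
\newcommand{\accept}{\textsf{accept}}
\newcommand{\reject}{\textsf{reject}}

\title{Testing Mixtures of Discrete Distributions\\ Without Learning the Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding from samples whether a distribution over $[n]$ is a mixture of two
others, in an unknown proportion, is a natural way to test identity or closeness
in the presence of noise. Aliakbarpour, Kumar, and Rubinfeld showed that this
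costs no more than the noise-free problem: $\Theta(\sqrt n/\epsilon^2)$ samples
when the components are known, and
$\Theta(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$ when they can only be sampled.
They use a different algorithm for each case. Both algorithms first learn
candidate mixtures and then pass them to another tester.

We obtain both upper bounds from a single three-step algorithm that compares the
minimum of a quadratic polynomial with a threshold. Its analysis is short,
starts from first principles, and uses only second moments and Markov's
inequality.
\end{abstract}

\section{Introduction}

Two basic tasks in distribution testing are to decide whether an unknown
distribution over a domain of size $n$ equals a known one (\emph{identity
testing}) or another unknown one (\emph{closeness testing}). With proximity
parameter $\epsilon$, their sample complexities are
$\Theta(\sqrt n/\epsilon^2)$~\cite{Pan08,VV17} and
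$\Theta(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$~\cite{CDVV14}. These savings
are fragile: a tester that must tolerate a constant amount of arbitrary noise
needs $\Omega(n/\log n)$ samples~\cite{VV11}.

Aliakbarpour, Kumar, and Rubinfeld~\cite{AKR19} proposed a model in which the
savings survive. The observed distribution $p$ is supposed to be a mixture of an
original distribution and a noise distribution. The tester has access to both
components, but it is not told how much noise there is. Their main result is that
the two classical bounds continue to hold in this model.

The difficulty is the unknown mixture parameter, and~\cite{AKR19} overcomes it by
learning the parameter. For known components, the learner is followed by a
reshaping of the domain tailored to its output, and then by a robust
$\ell_2$ tester. For components given by samples, the proof bounds the moments of
a Poissonized quadratic statistic and of two of its coefficients. A case analysis
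then extracts up to five candidate parameters, and each candidate goes to an
$\ell_2$-distance estimator. We are not aware of any other proof of these results.

\paragraph{Main contributions.}
We show that the learning stage can be removed. One statistic estimates the
distance from $p$ to \emph{all} mixtures simultaneously, and it is enough to look
at its minimum. This gives the main result of~\cite{AKR19}, for both kinds of
access and with the same dependence on $n$ and $\epsilon$. The entire proof of
the upper bounds is Section~\ref{sec:main}, which invokes no earlier tester or
lemma. As in~\cite{AKR19}, the matching lower bounds come from the noise-free
problems (Section~\ref{sec:lb}). As a supplement, Section~\ref{sec:flat} gives a
short derivation of the remaining sample upper bound of~\cite{AKR19}, for
$k$-flat noise, with a better dependence on $\epsilon$.

\section{Preliminaries}

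We view distributions over $[n]=\{1,\dots,n\}$ as vectors in $\mathbb R^n$, and
write $\UU_I$ for the uniform distribution on a set $I$. Two distributions are
\emph{$\epsilon$-far} if their $\ell_1$-distance is at least $\epsilon$. We assume
$n\ge2$ and $0<\epsilon\le1$; for $\epsilon\in(1,2]$ one runs the tester for
$\epsilon=1$. Lower bounds are stated, as usual, for $n$ above and $\epsilon$
below suitable absolute constants.

\paragraph{Background.}
A \emph{tester} for a set $\Pi$ of distributions receives independent samples
from $p$. With probability at least $2/3$, it must output \accept{} if $p\in\Pi$
(completeness), and \reject{} if $p$ is $\epsilon$-far from every member of $\Pi$
(soundness).

\paragraph{Mixture testing problems.}
We call the two components $q_0$ and $q_1$ (they are $q_1$ and $q_2$
in~\cite{AKR19}), and set
\[
q_\alpha=(1-\alpha)\,q_0+\alpha\,q_1 \qquad\text{for }\alpha\in[0,1].
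\]
\emph{Mixture testing} is the task of testing
$\Pi=\{q_\alpha \mid \alpha\in[0,1]\}$. If the components are \emph{known}, only
samples from $p$ are counted. If they are \emph{given by samples}, samples from
all three distributions are counted.

\section{An overview of the results and techniques}

\subsection{Testing identity and closeness in the presence of noise}

The following statement combines Theorems 3.1 and 3.2 in the arXiv version
of~\cite{AKR19}.

\begin{theorem}\label{thm:main}
The sample complexity of mixture testing is
\begin{enumerate}
\item[(i)] $\Theta(\sqrt n/\epsilon^2)$ when $q_0$ and $q_1$ are known;
\item[(ii)] $\Theta(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$ when $q_0$ and
$q_1$ are given by samples.
\end{enumerate}
\end{theorem}

\paragraph{The statistic.}
We estimate the vector $p-q_\alpha$ twice, independently, and let $f(\alpha)$ be
a weighted inner product of the two estimates. This plays the role of the
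quadratic statistic of~\cite{AKR19}, which was modeled on that of~\cite{CDVV14}.
Multiplying independent estimates avoids bias corrections and fourth moments. It
is a familiar device, used for closeness testing in~\cite{LCS22}, for example.
The weights are the flattening of Diakonikolas and Kane~\cite{DK16}, expressed as
a change of norm as in~\cite{CDKS18}.

\paragraph{Handling all mixtures at once.}
The tester accepts if $\min_\alpha f(\alpha)$ is small. Minimizing an estimated
$\ell_2$-distance over a composite null hypothesis is a known approach in
nonparametric statistics~\cite{FL06,BN13}. What has to be shown here is that no
$\alpha$ produces a misleadingly small value, and a union bound over a grid would
cost additional samples. Our observation is that none is needed. \emph{All the
vectors $p-q_\alpha$ lie in one fixed plane}, spanned by $p-q_0$ and $p-q_1$,
whether or not $p$ is a mixture. As in the usual analysis of least squares, only
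the projection of the sampling error onto that plane interacts with them.
Moreover, the sampling error at $\alpha$ is a convex combination of the errors at
$0$ and $1$. So a single random variable controls every $f(\alpha)$.

\subsection{Testing identity in the presence of \texorpdfstring{$k$}{k}-flat noise}

When the noise is only promised to be constant on each of $k$ unknown intervals,
\cite{AKR19} gives a tester that uses $\widetilde O(\sqrt{nk}/\epsilon^{3.5})$
samples. We note that a standard covering argument, applied to the
high-confidence identity tester of~\cite{DGPP18}, gives
$\widetilde O(\sqrt{nk}/\epsilon^{2})$ (Theorem~\ref{thm:flat}). This is
independent of the proof of Theorem~\ref{thm:main}.

\subsection{Lower bounds}

Taking $q_0=q_1$ recovers the noise-free problems, so their lower bounds apply.
It is also shown in~\cite{AKR19}, by examining a particular hard instance, that
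the lower bound in (ii) persists when the noise is known to be uniform. We obtain
this by a black-box reduction (Proposition~\ref{prop:lb}).

\section{Testing mixtures in the presence of known or sampled noise}
\label{sec:main}

In this section we analyze Algorithm~\ref{alg:tester}. It has an integer
parameter $m\in[1,n]$, whose choice is the only difference between the two parts
of Theorem~\ref{thm:main}. For weights $a_1,\dots,a_n\ge1$, we write
\[
\ip{x}{y}=\sum_{i=1}^n\frac{x(i)\,y(i)}{a_i}
\qquad\text{and}\qquad \|x\|_a^2=\ip{x}{x}.
\]

\begin{algorithm}[ht]
\caption{Mixture tester with parameter $m$. Here
$s=\lceil 1000\,n/(\epsilon^2\sqrt m)\rceil$ and $\tau=\epsilon^2/(2n)$.}
\label{alg:tester}
\begin{algorithmic}[1]
\State Draw $m$ samples from $q_{1/2}$, tossing a fair coin each time to choose
between $q_0$ and $q_1$. Let $a_i$ be one plus the number of these samples that
equal $i$.
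\State Draw $s$ new samples from each of $p,q_0,q_1$, and form the empirical
distributions $\hat p,\hat q_0,\hat q_1$. Repeat independently to get
$\hat p',\hat q_0',\hat q_1'$.
\State Output \accept{} if $\min_{\alpha\in[0,1]}f(\alpha)\le\tau/4$, and
\reject{} otherwise, where
\[
f(\alpha)=\big\langle\,\hat p-(1-\alpha)\hat q_0-\alpha\hat q_1,\;
\hat p'-(1-\alpha)\hat q_0'-\alpha\hat q_1'\,\big\rangle_a .
\]
\end{algorithmic}
\end{algorithm}

The function $f$ is a polynomial of degree at most two, and its coefficients are
sums over the sampled elements. Its minimum is therefore available in closed
form.

\subsection{Reshaping the norm}

We first record two properties of the weights. They are essentially those
of~\cite{DK16,CDKS18}, and we include the proof.

\begin{lemma}\label{lem:weights}
The weights chosen in Step 1 satisfy the following.
\begin{enumerate}
\item[(i)] $\|x\|_1^2\le 2n\,\|x\|_a^2$ for every $x\in\mathbb R^n$.
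\item[(ii)] The quantity $\beta=\big(\sum_i q_{1/2}(i)^2/a_i^2\big)^{1/2}$ has
$\E[\beta]\le1/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality, since $\sum_i a_i=n+m\le2n$. For
(ii), fix $i$ with $y=q_{1/2}(i)>0$. As $a_i-1$ is binomial with parameters $m$
and $y$,
\[
\E[a_i^{-2}]\le\E[a_i^{-1}]=\int_0^1\E[z^{a_i-1}]\,dz
=\int_0^1(1-y+yz)^m\,dz\le\frac1{my}.
\]
Hence $\E[\beta]^2\le\E[\beta^2]\le\sum_i q_{1/2}(i)/m=1/m$.
\end{proof}

\subsection{Estimating the distance to every mixture}

The next lemma is the core of the argument. It holds for arbitrary distributions
$p,q_0,q_1$.

\begin{lemma}\label{lem:uniform}
Fix the weights. Let $\mu=p+q_0+q_1$ and
$b=\big(\sum_i\mu(i)^2/a_i^2\big)^{1/2}$. There is a random variable $R\ge0$ with
$\E[R]\le 8b/s$ such that, for all $\alpha\in[0,1]$ simultaneously,
\[
\Big|f(\alpha)-\|p-q_\alpha\|_a^2\Big|\le\tfrac12\|p-q_\alpha\|_a^2+R .
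\]
\end{lemma}

\begin{proof}
For $j\in\{0,1\}$, let $e_j=(\hat p-\hat q_j)-(p-q_j)$ be the sampling error of
the first batch, and let $e_j'$ be that of the second. These vectors have mean
zero, and $(e_0',e_1')$ is an independent copy of $(e_0,e_1)$. Let $P$ be the
orthogonal projection, with respect to $\ip{\cdot}{\cdot}$, onto
$V=\operatorname{span}\{p-q_0,\,p-q_1\}$. Define
\[
R=\frac12\sum_{j\in\{0,1\}}\|P(e_j+e_j')\|_a^2
+\sum_{j,\ell\in\{0,1\}}|\ip{e_j}{e_\ell'}| .
\]

\medskip\noindent\textit{The inequality.}
Given $\alpha$, put $d=p-q_\alpha$, $e=(1-\alpha)e_0+\alpha e_1$, and
$e'=(1-\alpha)e_0'+\alpha e_1'$, so that $f(\alpha)=\ip{d+e}{d+e'}$. Since
$d\in V$,
\begin{align*}
\big|f(\alpha)-\|d\|_a^2\big|
&=\big|\ip{d}{P(e+e')}+\ip{e}{e'}\big|\\
&\le\tfrac12\|d\|_a^2+\tfrac12\|P(e+e')\|_a^2+|\ip{e}{e'}|
\;\le\;\tfrac12\|d\|_a^2+R .
\end{align*}
The last step uses the convexity of $\|\cdot\|_a^2$ and the bilinearity of the
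inner product.

\medskip\noindent\textit{The expectation.}
For a fixed vector $v$, the number $\ip{\hat p}{v}$ is the average of $s$
independent copies of $v(X)/a_X$ with $X\sim p$. Its variance is thus at most
$\frac1s\sum_i p(i)v(i)^2/a_i^2$. The same holds with $q_j$ in place of $p$.
Adding the two variances gives
\begin{equation}\label{eq:var}
\E\big[\ip{e_j}{v}^2\big]\le\frac1s\sum_i\frac{\mu(i)\,v(i)^2}{a_i^2},
\end{equation}
and likewise for $e_j'$. We use \eqref{eq:var} for both sums in $R$.

If $\|v\|_a=1$, the right side of \eqref{eq:var} is at most $b/s$, because
$\mu(i)/a_i\le b$ for every $i$. By independence,
$\E[\ip{e_j+e_j'}{v}^2]\le2b/s$. Summing over an orthonormal basis of $V$, which
has at most two elements, yields $\E[\|P(e_j+e_j')\|_a^2]\le4b/s$.

Next, $\E[e_\ell'(i)^2]\le\mu(i)/s$ by the formula for the variance of a
binomial. Condition on the second batch, apply \eqref{eq:var} with $v=e_\ell'$,
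and average:
\[
\E\big[\ip{e_j}{e_\ell'}^2\big]
\le\frac1s\sum_i\frac{\mu(i)\,\E[e_\ell'(i)^2]}{a_i^2}\le\frac{b^2}{s^2}.
\]
So $\E[|\ip{e_j}{e_\ell'}|]\le b/s$. In total,
$\E[R]\le\frac12\cdot2\cdot4b/s+4b/s=8b/s$.
\end{proof}

\subsection{The mixture testing algorithm}

\begin{theorem}\label{thm:tester}
For every integer $m\in[1,n]$, Algorithm~\ref{alg:tester} is a mixture tester. It
draws $2s=O\big(n/(\epsilon^2\sqrt m)\big)$ samples from $p$, and at most $2s+m$
from each component.
\end{theorem}

\begin{proof}
Condition on the weights, and let $\Delta=\min_\alpha\|p-q_\alpha\|_a$. We claim
that a wrong answer forces $R\ge\max(\tau,\Delta^2)/4$.

\medskip\noindent\textit{Completeness:}
If $p=q_{\alpha^*}$, then $\Delta=0$, and $f(\alpha^*)\le R$ by
Lemma~\ref{lem:uniform}. Rejection therefore implies $R>\tau/4$.

\medskip\noindent\textit{Soundness:}
If $p$ is $\epsilon$-far from every mixture, then $\Delta^2\ge\tau$ by
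Lemma~\ref{lem:weights}(i), and $\min_\alpha f(\alpha)\ge\Delta^2/2-R$ by
Lemma~\ref{lem:uniform}. Acceptance therefore implies
$R\ge\Delta^2/2-\tau/4\ge\Delta^2/4$.

\medskip
It remains to bound the probability of this event. Take $\alpha$ attaining
$\Delta$. Since $q_\alpha\le q_0+q_1=2q_{1/2}$, we have
$\mu\le4q_{1/2}+|p-q_\alpha|$ coordinatewise. The triangle inequality and
$a_i\ge1$ then give $b\le4\beta+\Delta$. By Markov's inequality and
$\max(\tau,\Delta^2)\ge\Delta\sqrt\tau$, the conditional probability of a wrong
answer is at most
\[
\frac{32\,(4\beta+\Delta)}{s\,\max(\tau,\Delta^2)}
\le\frac{32}{s}\left(\frac{4\beta}{\tau}+\frac1{\sqrt\tau}\right).
\]
Now average over the weights using Lemma~\ref{lem:weights}(ii). As $m\le n$ and
$\epsilon\le1$, the error probability is at most
\[
\frac{32}{s}\left(\frac{8n}{\epsilon^2\sqrt m}+\frac{\sqrt{2n}}{\epsilon}\right)
\le\frac{320\,n}{s\,\epsilon^2\sqrt m}<\frac13 . \qedhere
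\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For (i), take $m=n$. The tester generates the samples from the known components
by itself, and draws only $2s=O(\sqrt n/\epsilon^2)$ samples from $p$. For (ii),
take $m=\min\big(n,\lceil n^{2/3}/\epsilon^{4/3}\rceil\big)$. Then
$n/(\epsilon^2\sqrt m)\le\max(\sqrt n/\epsilon^2,\,n^{2/3}/\epsilon^{4/3})$, so
the total number of samples is
$m+6s=O(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$.
\end{proof}

\section{Testing under \texorpdfstring{$k$}{k}-flat noise}
\label{sec:flat}

Let $k\le n$. A distribution is \emph{$k$-flat} if $[n]$ can be partitioned into
$k$ nonempty intervals on each of which it is constant. For a known distribution
$q$, let $\Pi_k$ consist of all mixtures of $q$ with a $k$-flat distribution.

This section uses one published result~\cite{DGPP18}: for any known $g$ over
$[n]$ and any $\delta\in(0,1)$, one can distinguish $p=g$ from
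$\|p-g\|_1\ge\epsilon$, with error probability at most $\delta$, using
$O\big((\sqrt{n\log(1/\delta)}+\log(1/\delta))/\epsilon^2\big)$ samples.

\begin{theorem}\label{thm:flat}
There is a tester for $\Pi_k$ that uses
$O(\sqrt{nk}\,\log(n/\epsilon)/\epsilon^2)$ samples.
\end{theorem}

\begin{proof}
The members of $\Pi_k$ are the convex combinations
$w_0q+\sum_{j=1}^k w_j\,\UU_{I_j}$, where $I_1,\dots,I_k$ are intervals
partitioning $[n]$. Let $M=\lceil C(n/\epsilon)^3\rceil$ for a large constant $C$,
and let $\NN\subseteq\Pi_k$ consist of the combinations in which every $w_j$ is a
multiple of $1/M$. Then $|\NN|\le n^k(M+1)^k$. Rounding $w_1,\dots,w_k$ down and
moving the excess to $w_0$ shows that each member of $\Pi_k$ is within total
variation distance $k/M$ of a member of $\NN$.

Set $\delta=1/(6|\NN|)$. Run the tester of~\cite{DGPP18} for every $g\in\NN$ on
one common set of $t$ samples, and accept if some run accepts. Since
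$\log(1/\delta)=O(k\log(Cn/\epsilon))$ and $k\le n$, we can take
$t=O(\sqrt{nk}\,\log(Cn/\epsilon)/\epsilon^2)$, with an implied constant
independent of $C$. In particular, $tk/M\le1/6$ once $C$ is large enough.

If $p$ is $\epsilon$-far from $\Pi_k$, a union bound shows that we accept with
probability at most $1/6$. If $p\in\Pi_k$, then for some $g\in\NN$ the laws of
$t$ samples from $p$ and of $t$ samples from $g$ are within total variation
distance $tk/M\le1/6$. The run for this $g$ accepts with probability at least
$1-\delta-1/6\ge2/3$.
\end{proof}

This theorem concerns sample complexity only. The tester enumerates $\NN$, so its
running time is exponential in $k$, whereas~\cite{AKR19} also describes a
polynomial-time version of their tester.

\section{Lower bounds}
\label{sec:lb}

We use the two classical lower bounds for the noise-free problems, with error
probability $1/3$. Distinguishing $p=\UU_{[n]}$ from
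$\|p-\UU_{[n]}\|_1\ge\epsilon$ requires $\Omega(\sqrt n/\epsilon^2)$
samples~\cite{Pan08}. Distinguishing $p=q$ from $\|p-q\|_1\ge\epsilon$, for two
distributions over $[n]$ given by samples, requires
$\Omega(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$ samples~\cite{CDVV14}.

The choice $q_0=q_1=\UU_{[n]}$ gives the lower bound in
Theorem~\ref{thm:main}(i), and the choice $q_0=q_1=q$ gives the one in (ii). This
completes the proof of Theorem~\ref{thm:main}. The stronger form of the second
bound, due to~\cite{AKR19}, follows almost as quickly.

\begin{proposition}\label{prop:lb}
If $p$ and $q_0$ are given by samples, mixture testing requires
$\Omega(\sqrt n/\epsilon^2+n^{2/3}/\epsilon^{4/3})$ samples even when $q_1$ is
known to be $\UU_{[n]}$.
\end{proposition}

\begin{proof}
Let $p$ and $q_0$ be supported on the first $\lfloor n/2\rfloor$ elements. The
remaining elements have mass at least $\alpha/2$ under $q_\alpha$ and mass zero
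under $p$, so $\|p-q_\alpha\|_1\ge\alpha$. Hence, for every $\alpha$,
\[
\|p-q_0\|_1\le\|p-q_\alpha\|_1+2\alpha\le3\,\|p-q_\alpha\|_1 .
\]
A mixture tester thus distinguishes $p=q_0$ from $\|p-q_0\|_1\ge3\epsilon$ on a
domain of size $\lfloor n/2\rfloor$, and the bound of~\cite{CDVV14} applies.
\end{proof}

\begin{thebibliography}{CDVV14}

\bibitem[AKR19]{AKR19}
M.~Aliakbarpour, R.~Kumar, and R.~Rubinfeld.
Testing mixtures of discrete distributions.
In \emph{COLT}, PMLR 99:83--114, 2019. arXiv:1907.03190.

\bibitem[BN13]{BN13}
A.~D. Bull and R.~Nickl.
Adaptive confidence sets in $L^2$.
\emph{Probability Theory and Related Fields}, 156, 2013.

\bibitem[CDKS18]{CDKS18}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and A.~Stewart.
Testing conditional independence of discrete distributions.
In \emph{STOC}, 2018. arXiv:1711.11560.

\bibitem[CDVV14]{CDVV14}
S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant.
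Optimal algorithms for testing closeness of discrete distributions.
In \emph{SODA}, pages 1193--1203, 2014.

\bibitem[DGPP18]{DGPP18}
I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price.
Sample-optimal identity testing with high probability.
In \emph{ICALP}, 2018. arXiv:1708.02728.

\bibitem[DK16]{DK16}
I.~Diakonikolas and D.~M. Kane.
A new approach for testing properties of discrete distributions.
In \emph{FOCS}, 2016. arXiv:1601.05557.

\bibitem[FL06]{FL06}
M.~Fromont and B.~Laurent.
Adaptive goodness-of-fit tests in a density model.
\emph{Annals of Statistics}, 34(2), 2006.

\bibitem[LCS22]{LCS22}
J.~Lam-Weil, A.~Carpentier, and B.~K. Sriperumbudur.
Local minimax rates for closeness testing of discrete distributions.
\emph{Bernoulli}, 28(2), 2022. arXiv:1902.01219.

\bibitem[Pan08]{Pan08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
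\emph{IEEE Transactions on Information Theory}, 54(10), 2008.

\bibitem[VV11]{VV11}
G.~Valiant and P.~Valiant.
Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support
size, shown optimal via new CLTs.
In \emph{STOC}, 2011.

\bibitem[VV17]{VV17}
G.~Valiant and P.~Valiant.
An automatic inequality prover and instance optimal identity testing.
\emph{SIAM Journal on Computing}, 46(1), 2017.

\end{thebibliography}

\end{document}
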